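\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand\poly{\mathrm{poly}}
\newcommand\nnz{\mathtt{nnz}}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\eps{\varepsilon}
\newcommand\sd{\mathrm{sd}}
\newcommand\avg{\mathrm{avg}}
\DeclareMathOperator*{\med}{median}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\allowdisplaybreaks
\title{Nearly optimal oblivious sketching for logistic regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many rows does an oblivious sketch for logistic regression need? For $n$ points in $d$ dimensions with complexity parameter $\mu$, Munteanu, Omlor and Woodruff obtained an $O(1)$-approximation from $\poly(\mu d\log n)$ rows. We show that the answer for a $(1+\eps)$-approximation is $\mu d/\eps^2$, up to a factor $O(\log\mu\log\log\mu)$. Our sketch approximates the loss of all solutions simultaneously, its size does not depend on $n$, and it can be computed over a turnstile stream in input sparsity time plus $\poly(\mu d/\eps)$. With $O(\mu d\eps^{-2}\log^5(\mu d/\eps))$ rows, a $(1+\eps)$-approximate minimizer can be found in polynomial time. Our lower bound of $\Omega(\mu d/\eps^2)$ rows holds for every oblivious sketch and every decoder.
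\end{abstract}

\section{Introduction}
An oblivious sketch replaces a tall matrix $A\in\R^{n\times d}$ by $SA$, where $S\in\R^{r\times n}$ is drawn without looking at $A$. Such sketches can be added across machines. They can also be maintained in a \emph{turnstile} stream, where the entries of $A$ receive additive updates in any order. For least squares, the necessary number $r$ of rows is well understood \cite{Woo14}. We study it for the logistic loss
\[ f(Ax)=\sum_{i\in[n]}g(a_ix),\qquad g(y)=\ln(1+e^y), \]
where the labels have been multiplied into the rows $a_i$.

\subsection{Related work}
\textbf{Coresets.}
Logistic regression has no small summaries in the worst case. For this reason \cite{MSSW18} introduced the parameter $\mu$, which bounds the imbalance between the positive and negative entries of $Ax$. Coresets of size $\tilde O(\mu^2d/\eps^2)$ \cite{MMR21} and $\tilde O(\mu d/\eps^2)$ \cite{MO24a} are known. Their sampling probabilities depend on the data.

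\medskip\noindent\textbf{Oblivious sketches.}
The first oblivious sketch \cite{MOW21} has $\tilde O(\mu^7d^5)$ rows, takes $O(\nnz(A))$ time, and gives an $O(1)$-approximation. Here $\nnz(A)$ is the number of non-zero entries or stream updates. For a restricted range of $\mu$, \cite{MOW23} reduced the size to $O(\mu d^{1+c}\log^{2+4c}n)$, with approximation factor $O(1/c)$ and time $O(\mu d\log n\cdot\nnz(A))$. The same paper gives a $(1+\eps)$-approximation from $(\mu d\log(n)/\eps)^{O(1/\eps)}$ rows.

The closest work is \cite{MO24b}, which gives the first $(1+\eps)$-approximation from $\poly(\mu d\log(n)/\eps)$ rows. It extracts a coreset from the sketch, and each coreset point costs at least order $\eps^{-1}\log^2n$ rows, since it is recovered to relative accuracy $\eps$.

\medskip\noindent\textbf{Lower bounds.}
Data structures that approximate the loss need $\tilde\Omega(d/\eps^2)$ bits for constant $\mu$, and $\tilde\Omega(\mu d)$ bits for constant $\eps$ \cite{DDK24}; see also \cite{WY23}. A sketch stores $d$ numbers per row, so these bounds do not force $r$ to grow with $d$. They also do not give the product of $\mu$ and $\eps^{-2}$.

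\medskip\noindent\textbf{Techniques that we build on.}
Stable sketches are due to \cite{Ind06}, and were applied to subspaces in \cite{SW11,BIRW16}. Skewed stable variables were used for non-negative streams in \cite{Li09,CC13}, and \cite{PW24} views sketches as L\'evy processes. Sampling by random scaling followed by a \texttt{Count}-sketch \cite{CCF04} is precision sampling \cite{AKO11}. Samplers built from sketches drive stochastic gradient descent in \cite{MWZ22}. We also use continuous exponential weights \cite{Cov91} and a variant of the metric median trick \cite{NY83}. Our lower bound combines biased-coin instances for $\ell_1$ regression \cite{CD21,PPP21}, a capacity bound for linear measurements as in \cite{PW11}, and tensorized strong data processing \cite{AG76,HLPS19}.

\subsection{Our contributions}
We determine the optimal number of rows up to a factor $O(\log\mu\log\log\mu)$. We count operations on real numbers, and we do not charge for drawing or storing $S$.

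\begin{thm}\label{thm:main}
Let $\mu\ge1$ and $\eps\in(0,1/2)$. For each item below there is a distribution over $S\in\R^{r\times n}$ such that, for every $\mu$-complex $A\in\R^{n\times d}$, the item holds with probability at least $0.9$.
\begin{enumerate}
\item With $r=O(\mu d\eps^{-2}\ln(16\mu)\ln\ln(16\mu))$, the sketch $SA$ determines a function $\hat f$, which can be evaluated in $\poly(\mu d/\eps)$ time, with
\[ |\hat f(x)-f(Ax)|\le\eps f(Ax)\quad\text{for all }x\in\R^d. \]
It also determines a point $\hat x$ with $f(A\hat x)\le(1+\eps)\min_xf(Ax)$.
\item With $r=O(\mu d\eps^{-2}\ln^5(\mu d/\eps))$, a randomized algorithm computes such a point $\hat x$ from $SA$ in $\poly(\mu d/\eps)$ time.
\end{enumerate}
In both cases $S=S_2S_1$, where $S_1$ has $\poly(\mu d/\eps)$ rows and at most two non-zero entries per column in expectation. Thus $SA$ can be computed over a turnstile stream in expected time $O(\nnz(A))+\poly(\mu d/\eps)$.
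\end{thm}

\begin{thm}\label{thm:lower}
There are constants $c,C>0$ such that the following holds for $d\ge2$, $\mu\ge6$, $0<\eps\le c$ and $n\ge C\mu^2d^2/\eps^3$. Suppose that a distribution over $S\in\R^{r\times n}$ and a measurable decoder of $(S,SA)$ return, for every $\mu$-complex $A$, a $(1+\eps)$-approximate minimizer of $f(Ax)$ with probability at least $2/3$. Then $r\ge c\mu d/\eps^2$.
\end{thm}

For fixed $\mu\ge6$ the answer is therefore $\Theta(d/\eps^2)$. During the stream one can keep $S_1A$, with constant expected update time, or $SA$, with nearly optimal size. As in \cite{MO24b}, and unlike in \cite{MOW21,MOW23}, the sketch must be post-processed: it is not itself an instance of weighted logistic regression. Lower bounds for oblivious $\ell_1$ embeddings \cite{LWY21} suggest that this is needed for a size polynomial in $1/\eps$.

\medskip\noindent\textbf{Overview of the analysis.}
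Section~\ref{sec:prelim} turns the whole logistic loss into a sum of positive entries, by adding one column that does not depend on the data. Section~\ref{sec:est} sketches this sum with maximally skewed $1$-stable variables. Negative entries barely affect the right tail of such a measurement, so estimating a tail probability of about $1/\mu$ suffices.

The resulting estimate is not convex. Section~\ref{sec:opt} therefore minimizes the sum in about $d/\eps^2$ rounds, each of which draws a few samples from about $\mu$ fresh rows. The samples are recovered only to \emph{constant} accuracy. Their noise is symmetric, and we use them through losses that are nearly linear, so the noise averages out. Section~\ref{sec:logreg} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The remaining proofs are in the appendix.

\section{Preliminaries}\label{sec:prelim}
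\subsection{Notation}
For $y\in\R$ let $y^+=\max\{y,0\}$ and $y^-=(-y)^+$. For a vector $z$ let $G^+(z)=\sum_iz_i^+$. A matrix $A$ is \emph{$\mu$-complex} if $G^+(-Ax)\le\mu G^+(Ax)$ for all $x$. The letters $c,C$ denote positive absolute constants that may change between occurrences.

Consider a Poisson process on $(0,\infty)$ with intensity $d\tau/\tau^2$. For $0\le a<b<\infty$, let $J(a,b]$ be the compensated sum of its points in $(a,b]$. It has mean $0$ and variance $b-a$. Let $J(b,\infty)$ be the plain sum of the points above $b$, whose expected number is $1/b$. Up to an additive constant, $J(0,b]+J(b,\infty)$ is the maximally skewed $1$-stable variable $\mathsf X$ with
\begin{equation}\label{eq:stable}
\E e^{\mathrm is\mathsf X}=e^{-\frac\pi2|s|-\mathrm is\ln|s|}\quad(s\in\R),\qquad \E e^{-s\mathsf X}=e^{s\ln s}\quad(s>0);
\end{equation}
see \cite{ST94}. We use three consequences of \eqref{eq:stable}. For independent copies $\mathsf X_i$ and $z_i\ge0$, the sum $\sum_iz_i\mathsf X_i$ is distributed as a translate of $(\sum_iz_i)\mathsf X$. The difference $\mathsf C=\mathsf X_1-\mathsf X_2$ is Cauchy with scale $\pi$, so $\Pr(\mathsf C>y)\le1/y$. Finally, Chernoff's bound with $s=e^{y-1}$ gives
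\begin{equation}\label{eq:tail}
\Pr(-\mathsf X>y)\le\exp(-e^{y-1}).
\end{equation}

\subsection{Initial approach}
Splitting $f$ as in \cite{MOW21} loses a factor of two. We use the latent variable form of the logistic model instead.

\begin{lem}\label{lem:lift}
Let $k=\lceil12\mu/\eps\rceil$. There are numbers $o_1,\dots,o_k$, depending only on $k$, with the following property. If $A$ is $\mu$-complex, then so is the matrix $U$ with rows $\frac1k(a_i,o_l)$, $(i,l)\in[n]\times[k]$, and
\[ (1-\eps)f(Ax)\le G^+\big(U(x,1)\big)\le f(Ax)\quad\text{for all }x\in\R^d. \]
\end{lem}
\begin{proof}
If $o$ is a standard logistic variable, then $g(y)=\E(y+o)^+$. Cut $\R$ into $k$ intervals of probability $1/k$, and let $o_l$ be the conditional mean of $o$ on the $l$-th interval. Then $\sum_lo_l=0$. The bounded intervals have length at most $\ln4$. On the other two, the conditional mean distance to the endpoint is $k\ln\frac k{k-1}\le2$. So the conditional mean of $|o-o_l|$ is always at most $4$. The function $(y+\cdot)^+$ is convex and $1$-Lipschitz, and it is affine on all intervals but one. Hence
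\[ 0\le g(y)-\frac1k\sum_l(y+o_l)^+\le\frac4k. \]
Moreover $f(Ax)\ge n\ln2+\frac12\sum_ia_ix\ge n\ln2-\frac\mu2f(Ax)$, so $f(Ax)\ge n/(3\mu)$. The total error $4n/k$ is thus at most $\eps f(Ax)$.

For any $v=(x,y)$, Jensen's inequality gives $G^+(Uv)\ge G^+(Ax)$. Therefore $G^+(-Uv)-G^+(Uv)=-\sum_ia_ix\le(\mu-1)G^+(Ax)\le(\mu-1)G^+(Uv)$.
\end{proof}

From now on $u_i$ denotes a row of $U$, and we set $D=d+1$, $G(v)=G^+(Uv)$ and $\|v\|=\|Uv\|_1$. Then
\begin{equation}\label{eq:mu}
G(v)\le\|v\|\le2\mu G(v).
\end{equation}
We assume that $A$, and hence $U$, has full column rank. Otherwise we work modulo the kernel, which the sketch reveals (see Lemma~\ref{lem:norm}). Let $v^*$ minimize $G$ on $\mathcal H=\{v\in\R^D:v_D=1\}$.

For the analysis, fix an Auerbach basis $\mathcal B$ of $\|\cdot\|$, that is, a basis of unit vectors in which all coordinates of any $v$ have absolute value at most $\|v\|$. For a row vector $b$ put $\|b\|_*=\sum_{e\in\mathcal B}|be|$. Then
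\[ |bv|\le\|b\|_*\|v\|\qquad\text{and}\qquad\sum_i\|u_i\|_*=D. \]

\section{Approximating $G^+(Uv)$}\label{sec:est}
We construct a random matrix $\tilde Z$ with $m$ rows, and write $\tilde\xi_j$ for the rows of $\tilde ZU$.

\begin{thm}\label{thm:est}
There is an even $m_0=O(\mu D\eps^{-2}\ln(16\mu)\ln\ln(16\mu))$ such that the following holds for $m\ge m_0$. The vectors $\tilde\xi_1,\dots,\tilde\xi_{m_0}$ and $\sum_iu_i$ determine a function $\hat G$, which can be evaluated in $\poly(\mu d/\eps)$ time. With probability at least $0.98$, we have $|\hat G(v)-G(v)|\le\eps G(v)$ for all $v\in\R^D$.
\end{thm}

\subsection{The sketching algorithm}
We would like the entries of $\tilde Z$ to be independent copies of $\mathsf X$, but such a matrix is slow to apply. We keep the large Poisson points independent, since they are rare, and let all rows in one hash bucket share the smaller points. Set
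\[ \Lambda=mk,\qquad\zeta=(400m^2D)^{-2}/\Lambda,\qquad N=\lceil100(D/\zeta)^2\rceil. \]
Draw $h:[n]\to[N]$ uniformly, and extend it to the row indices of $U$ by $h(i,l)=(h(i),l)$. For $j\in[m]$ and a row index $i$ of $U$, put
\[ \tilde Z_{ji}=P_{ji}+Q_{j,h(i)}. \]
The entries of $P$ are copies of $J(\Lambda,\infty)$, those of $Q$ are copies of $J(\zeta,\Lambda]$, and all are independent.

\begin{lem}\label{lem:couple}
For every $U$, we can couple $\tilde Z$ with a matrix $Z$ of i.i.d.\ translates of $\mathsf X$ such that the rows $\xi_j$ of $ZU$ satisfy $\sum_j\|\tilde\xi_j-\xi_j\|_*\le1/m$ with probability at least $0.99$. The Poisson points of $Z$ are independent of $h$. Given $h$, different rows $j$ of the pair $(Z,\tilde Z)$ use independent randomness.
\end{lem}
\begin{proof}
Call $i$ heavy if $\|u_i\|_*>\zeta$, and light otherwise. There are at most $D/\zeta$ heavy indices, so $h$ is injective on them with probability at least $0.995$. Put $Z_{ji}=P_{ji}+Q'_{ji}+Q''_{ji}$, where $Q''_{ji}$ is a fresh copy of $J(0,\zeta]$. If $h$ is injective on the heavy indices and $i$ is heavy, let $Q'_{ji}=Q_{j,h(i)}$. Otherwise let $Q'_{ji}$ be a fresh copy of $J(\zeta,\Lambda]$. The claims on distribution and independence follow.

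Let $e\in\mathcal B$ and $z=Ue$, so that $\|z\|_1=1$. In the injective case,
\[ (\tilde\xi_j-\xi_j)e=\sum_{i\text{ light}}(Q_{j,h(i)}-Q'_{ji})z_i-\sum_iQ''_{ji}z_i. \]
We have $\sum_{i\text{ light}}z_i^2\le\zeta$, and two indices collide with probability at most $1/N$. So the right side has second moment at most $\Lambda(2\zeta+1/N)+\zeta\le4\Lambda\zeta$. Its absolute value, summed over $j$ and $e$, has mean at most $2mD\sqrt{\Lambda\zeta}=1/(200m)$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Outline of the analysis}
The measurement $\xi_jv$ is distributed as a translate of $G(v)\mathsf X_1-G(-v)\mathsf X_2$. We know $G(v)-G(-v)=\sum_iu_iv$, so only $G(v)$ and the translation are unknown. By \eqref{eq:tail}, the negative term is negligible at distance $C\|v\|\ln\ln(16\mu)$ to the right of the median. The probability of landing beyond this distance is at least $c/(\mu\ln\ln(16\mu))$. We fit the two unknowns to one statistic of the bulk and one of this tail. Both are averages of halfspace counts, so a VC bound covers all $v$ at once. The proof is in Appendix~\ref{app:est}.

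The same rows give a crude norm, as in \cite{SW11}, which we need in the next section.

\begin{lem}\label{lem:norm}
Let $\mathcal N(v)=\frac4{m_0}\sum_{j\le m_0/2}|(\tilde\xi_{2j}-\tilde\xi_{2j-1})v|$. With probability at least $0.97$, we have $\mathcal N(v)\ge\|v\|$ for all $v$, and $\mathcal N(v^*)\le C\ln(m_0)\|v^*\|$.
\end{lem}

\section{Minimizing $G^+(Uv)$ in polynomial time}\label{sec:opt}
\begin{thm}\label{thm:opt}
For a suitable $m=\poly(\mu d/\eps)$, there is an algorithm that is given $\sum_iu_i$ and $O(\mu d\eps^{-2}\ln^5(\mu d/\eps))$ obliviously chosen linear combinations of the $\tilde\xi_j$, runs in $\poly(\mu d/\eps)$ time, and with probability at least $0.9$ returns $\hat v\in\mathcal H$ with $G(\hat v)\le(1+O(\eps))G(v^*)$.
\end{thm}

\subsection{The sketching algorithm}
Set
\[ \eta=c_0\eps,\quad W=\mu D/\eta,\quad M=\lceil W^{C_1}\rceil,\quad L=2\lceil C_2\ln M\rceil+1,\quad B=\lceil C_3\mu L^2\rceil,\quad T=\lceil DL^2/\eta^2\rceil. \]
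The constants $C_1,C_2,C_3$ are large. The constant $c_0$ is chosen last and small. This makes $W$ as large as we need; in particular $L,B,T,m_0\le W^3$.

Let $m=m_0+1+MT$. We store $\tilde\xi_1,\dots,\tilde\xi_{m_0}$. One further row is a reference, denoted $\tilde\xi_0$. The remaining rows form $T$ blocks, and within a block we index them by $j\in[M]$. Each block has $2L$ independent \texttt{Count}-sketch tables. Table $l$ uses a uniform map $h_l:[M]\to[B]$ and uniform signs $s_{lj}$. For each $a\in[B]$ it stores
\[ \sum_{j:\,h_l(j)=a}s_{lj}(\tilde\xi_j-\tilde\xi_0). \]
In total we store $m_0+2LBT=O(\mu DL^5/\eps^2)$ rows. The \emph{reading} of $j$ in table $l$ is $s_{lj}/M$ times the content of bucket $h_l(j)$.

\subsection{The decoding algorithm}
Compute $v_0\in\mathcal H$ with $\mathcal N(v_0)\le2\min_{\mathcal H}\mathcal N$. For each $\Gamma\in\{2\mathcal N(v_0),4\mathcal N(v_0),\dots,2^L\mathcal N(v_0)\}$, let $K=\{v\in\mathcal H:\mathcal N(v)\le\Gamma\}$ and perform the following rounds $t=1,\dots,T$. Round $t$ produces a point $v_t$ and a convex function $F_t$.

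\begin{enumerate}
\item Let $\mathcal D_t$ be the distribution on $K$ with density proportional to $\exp(-\sum_{t'<t}F_{t'})$. For a row vector $b$, let $\sd(b)$ be the standard deviation of $bv$ for $v\sim\mathcal D_t$. By sampling, find $v_t\in K$ and a Euclidean seminorm $\sigma$ such that, for all $b$,
\begin{equation}\label{eq:moments}
|\E_{v\sim\mathcal D_t}b(v-v_t)|\le\eta\,\sd(b),\qquad\sd(b)\le\sigma(b)\le2\,\sd(b).
\end{equation}
\item Let $\tilde b_{jl}$ be the readings of block $t$, divided by $\hat G(v_t)$. For $j\in[M]$ set
\[ \tilde y_j=\med_{l\le L}\tilde b_{jl}v_t,\qquad\tilde b_j=\avg(\tilde b_{j,L+1},\dots,\tilde b_{j,2L}). \]
Here $\avg(b_1,\dots,b_L)$ is the weighted mean in which $b_l$ has weight proportional to $\min\{1,(3-\med_{l'}\sigma(b_l-b_{l'}))^+\}$.
\item With $\phi(y)=(1-|y-2|)^+$ and the constant $C_0$ from Lemma~\ref{lem:progress}, set
\begin{gather*}
\lambda(b)=\min\{1,C_0\eta\,\sigma(b)\},\qquad\ell_b(v)=\eta\,b(v-v_t)+\eta\,\lambda(b)\,\big(b(v-v_t)\big)^-,\\
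F_t=\frac1L\sum_{j\in[M]}\phi(\tilde y_j)\,\ell_{\tilde b_j}.
\end{gather*}
\end{enumerate}
The run for a value $\Gamma$ is stopped if a step is undefined or exceeds its polynomial time bound. Among all points $v_t$ of all runs, we output one that minimizes $\hat G$.

\subsection{Outline of the analysis}
An index with $\phi(\tilde y_j)>0$ corresponds to a single large Poisson point. Up to a tiny error, $\tilde b_j$ is then a multiple of a row $u_i$, sampled with probability proportional to $(u_iv_t)^+$, plus symmetric noise. The noise does not bias the linear part of $\ell_b$.

A linear loss alone would fail, because $\sigma(b)$ can be large. The kink of size $\lambda$ corrects this. It exposes $v^*$ to a bias $O(\eta\lambda)$ from the noise, but it lowers the log-partition function of $\mathcal D_t$ by $\Omega(\lambda^2)$. The net cost is $O(\eta^2)$ for every $\lambda$. The proof is in Appendix~\ref{app:opt}.

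\section{Approximation for logistic regression in a turnstile stream}\label{sec:logreg}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S_1$ consist of the $N\times n$ matrix that sums the rows in each bucket of $h$, and of the $m\times n$ matrix with entries $\frac1k\sum_lP_{j,(i,l)}$. A column of $S_1$ has at most $1+mk/\Lambda=2$ non-zero entries in expectation, and $N+m=\poly(\mu d/\eps)$.

The first $d$ coordinates of each $\tilde\xi_j$, and of $\sum_iu_i$, form a linear combination of the rows of $S_1A$ with coefficients independent of $A$. The last coordinate does not depend on $A$ and is computed when $S$ is drawn. Hence the input of Theorem~\ref{thm:est} or Theorem~\ref{thm:opt} consists of $S_2S_1A$ and one known column, where $S_2$ is oblivious and has the claimed number of rows.

For the first item, put $\hat f(x)=\hat G(x,1)$ and take any $\hat x$ with $\hat f(\hat x)\le(1+\eps)\inf\hat f$. For the second, write $\hat v=(\hat x,1)$. Lemma~\ref{lem:lift} gives both claims with $O(\eps)$ in place of $\eps$, and we rescale $\eps$.
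\end{proof}

\section{A lower bound on the sketching dimension}\label{sec:lower}
The notation of this section and Appendix~\ref{app:lower} is independent of the previous sections. Let $k=d-1$ and $x=(x_0,\dots,x_k)$. With a large constant $C_4$, set
\[ \rho=6/\mu,\quad\delta=C_4\eps,\quad n_1=\lfloor\eps n/2\rfloor,\quad n_0=n-n_1,\quad\Lambda=n_0/(4\rho n_1). \]
Draw $\theta\in\{\pm1\}^k$ uniformly. The matrix $A$ has $n_0$ rows $(-1,0,\dots,0)$ and $n_1$ rows $\Lambda a'_i$, which are independent given $\theta$. Each $a'_i$ involves a number $b_i=2s_i+\zeta_i$, where $s_i$ is a sign and $\zeta_i$ is independent and uniform on $[-1,1]$.
\begin{itemize}
\item With probability $\rho$ the row is \emph{active}. Draw $j(i)\in[k]$ and $\sigma_i\in\{\pm1\}$ uniformly, and set $a_i'x=b_ix_0+\sigma_ix_{j(i)}$ and $\tau_i=\sigma_i\theta_{j(i)}$.
\item Otherwise set $a'_ix=(b_i-3)x_0$ and $\tau_i=0$.
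\end{itemize}
Given these choices, $s_i=1$ with probability $(1-\delta\tau_i)/2$.

A good solution must reveal much of $\theta$, while each row of the sketch reveals little.

\begin{lem}\label{lem:instance}
There is a function $\chi:\R\to[-2,2]$ such that, with probability at least $0.99$, the matrix $A$ is $\mu$-complex and every $(1+\eps)$-approximate minimizer $x$ satisfies $x_0>0$ and $\sum_j\theta_j\chi(x_j/x_0)>k/4$.
\end{lem}

\begin{lem}\label{lem:info}
For every fixed $S\in\R^{r\times n}$, the mutual information satisfies $I(\theta;SA)\le6\rho\delta^2r$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By averaging, we can fix $S$ and the coins of the decoder so that its output $\hat x$ satisfies the two inequalities of Lemma~\ref{lem:instance} with probability at least $0.65$. If $\hat x$ were independent of $\theta$, this probability would be at most $q=\min\{1/2,e^{-k/128}\}$, by symmetry and Hoeffding's inequality. By data processing, $I(\theta;SA)$ is at least the relative entropy of $\mathrm{Bernoulli}(0.65)$ with respect to $\mathrm{Bernoulli}(q)$, which is $\Omega(k)$. Lemma~\ref{lem:info} gives $r=\Omega(k/(\rho\delta^2))=\Omega(\mu d/\eps^2)$.
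\end{proof}

\section{Conclusion}
Oblivious sketches for logistic regression need $\mu d/\eps^2$ rows up to a factor $O(\log\mu\log\log\mu)$, and polynomial time decoding costs only further logarithmic factors. So they can be about as small as the best known data dependent coresets. We leave open whether the remaining factor in $\mu$ is necessary. The polynomials in our running times have large degree, and we make no claim of practicality.

\appendix
\section{Preliminaries}
Besides standard concentration inequalities, we use the following results.

\begin{pro}[\cite{LLS01,HS11}]\label{pro:vc}
Let $\alpha,\eps'\in(0,1)$. Draw at least $CD\ln(2/\alpha)/(\alpha\eps'^2)$ independent samples from a distribution on $\R^D$. With probability at least $0.99$, for every halfspace $V$, the fraction of samples in $V$ differs from $\Pr(V)$ by at most $\eps'(\Pr(V)+\alpha)$.
\end{pro}

\begin{pro}[\cite{LV07}]\label{pro:lc}
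Linear images of log-concave distributions are log-concave. A log-concave real variable $X$ with mean $0$ and variance $1$ has density at most $1$, and satisfies $\Pr(X\ge0)\ge1/e$ and $\Pr(|X|>y)\le e^{1-y}$.
\end{pro}

\begin{pro}[\cite{LV06,LV07}]\label{pro:sample}
Let $K\subset\R^d$ be a convex body, given by a membership oracle, that lies between two known concentric balls whose radii have ratio at most $q$. Let $F$ be convex, given by an evaluation oracle, with $|F|\le q$ on $K$. Then one can sample from the density proportional to $e^{-F}$ on $K$, up to total variation distance $1/q$, in $\poly(d,q)$ time.
\end{pro}

\begin{pro}[\cite{Bal89}]\label{pro:ball}
Every section of a cube of side length $1$ by an affine subspace of codimension $r$ has volume at most $2^{r/2}$.
\end{pro}

\section{Omitted details from Section \ref{sec:est}}\label{app:est}
\begin{proof}[Proof of Theorem~\ref{thm:est}]
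Let $\omega=\ln\ln(16\mu)>1$ and $\alpha=1/(\mu\omega)$. Let $\eps'$ be a small constant multiple of $\eps$, and let $m_0$ be twice the sample size in Proposition~\ref{pro:vc}. With probability at least $0.98$, that proposition holds for $\xi_1,\dots,\xi_{m_0}$ and the bound of Lemma~\ref{lem:couple} holds. The latter gives $|\tilde\xi_jv-\xi_jv|\le\eps'\alpha\|v\|$ for all $j$ and $v$. The rest of the proof is deterministic.

Put $\hat G(0)=0$ and fix $v\ne0$. We know $\Delta_0=G(-v)-G(v)=-\sum_iu_iv$, so it suffices to estimate the smaller of $G(v)$ and $G(-v)$. We may thus assume $\Delta_0\ge0$. For some number $a_0$, the measurement $\xi_jv$ is distributed as
\[ a_0-\Delta_0\mathsf X+G(v)\mathsf C, \]
with $\mathsf X$ and $\mathsf C$ independent.

\medskip\noindent\textbf{Normalization.}
The characteristic function of this law has modulus $e^{-\pi\|v\||s|/2}$, so its density is at most $1/(4\|v\|)$. It also has mass at least $0.9$ within distance $C\|v\|$ of $a_0$. Hence the empirical median $\hat a$ and interquartile range $\hat s$ of the numbers $\tilde\xi_jv$ satisfy $|\hat a-a_0|\le C\|v\|$ and $\|v\|\le\hat s\le C\|v\|$.

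Put $\theta=\hat s\omega/\kappa$ for a small absolute constant $\kappa$. In this proof $c,C$ do not depend on $\kappa$, while constants in $O(\cdot)$ may. The map $y\mapsto(y-\hat a)/\theta$ takes the law above to that of
\[ Y_{a,p}=a-\Delta\mathsf X+p\,\mathsf C,\qquad p=G(v)/\theta, \]
where $\Delta=\Delta_0/\theta\le\kappa/\omega$ is known. By \eqref{eq:mu}, the unknown pair $(a,p)$ lies in the rectangle $\mathcal R=[-C\kappa,C\kappa]\times[c\kappa\alpha,\kappa]$. For small $\kappa$, inequality \eqref{eq:tail} gives
\[ \Pr(-\Delta\mathsf X>1/3)\le\exp(-e^{\omega/(3\kappa)-1})\le(16\mu)^{-\exp(1/(3\kappa)-2)}\le c\kappa\alpha. \]
Since $\Pr(p\,\mathsf C>1/3)\le3p$, it follows that
\begin{equation}\label{eq:right}
\Pr(Y_{a,p}>1)\le4p\quad\text{throughout }\mathcal R.
\end{equation}

\noindent\textbf{Two statistics.}
Fix a smooth non-decreasing $\psi$ with $\psi=0$ on $(-\infty,-1]$, $\psi=1$ on $[1,\infty)$, and $\psi'(0)>0$. Let
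\[ \Psi_0(a,p)=\E\psi(Y_{a,p}),\qquad\Psi_1(a,p)=\E\psi(Y_{a,p}-2). \]
Differentiating in $a$ replaces $\psi$ by $\psi'$. Since $p\,\mathsf C$ is distributed as a Cauchy process at time $p$, differentiating in $p$ replaces $\psi$ by
\[ \mathcal L\psi(y)=\int_0^\infty\big(\psi(y+\tau)+\psi(y-\tau)-2\psi(y)\big)\frac{d\tau}{\tau^2}. \]
This function is bounded and continuous, and $\mathcal L\psi(-2)\ge1/3$. As $\kappa\to0$, we have $Y_{a,p}\to0$ in probability, uniformly in all parameters. Together with \eqref{eq:right}, this shows that for small $\kappa$, throughout $\mathcal R$,
\begin{equation}\label{eq:jac}
c\le\partial_a\Psi_0\le C,\qquad|\partial_p\Psi_0|\le C,\qquad|\partial_a\Psi_1|\le Cp,\qquad c\le\partial_p\Psi_1\le C.
\end{equation}

Let $\hat\Psi_0,\hat\Psi_1$ be the corresponding empirical means over the numbers $(\tilde\xi_jv-\hat a)/\theta$. The function $\psi$ is an average of indicators of half-lines. Proposition~\ref{pro:vc} covers all halfspaces, so it applies although $\hat a$ and $\theta$ depend on the sample. Since $\psi$ is Lipschitz, $\Psi_1\le4p$ and $\alpha=O(p)$, the true pair satisfies
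\begin{equation}\label{eq:fit}
|\hat\Psi_0-\Psi_0(a,p)|=O(\eps'),\qquad|\hat\Psi_1-\Psi_1(a,p)|=O(\eps'p).
\end{equation}

\noindent\textbf{The estimate.}
Search a grid of mesh $\eps'\alpha$ in $\mathcal R$ for a pair $(a',p')$ that satisfies \eqref{eq:fit} with suitably larger constants, and output $\hat G(v)=\theta p'$. Such a pair exists by \eqref{eq:jac}. It suffices to compute $\Psi_0,\Psi_1$ to accuracy $\eps'\alpha$, which takes polynomial time by numerical integration. Applying \eqref{eq:jac} along the path $(a,p)\to(a',p)\to(a',p')$ gives
\[ |a'-a|\le C|p'-p|+O(\eps'),\qquad|p'-p|\le Cp\,|a'-a|+O(\eps')(p+p'). \]
We have $C^2p\le C^2\kappa\le1/2$ for small $\kappa$. Hence $|p'-p|=O(\eps'p)$, which is at most $\eps p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Each $(\xi_{2j}-\xi_{2j-1})v$ is distributed as $\|v\|\mathsf C$, and $\Pr(\mathsf C>\pi)=1/4$. Apply Proposition~\ref{pro:vc} to these differences, and use Lemma~\ref{lem:couple}. With probability at least $0.98$, for every $v\neq0$, at least a fifth of the $m_0/2$ terms of $\mathcal N(v)$ exceed $2.5\|v\|$. This gives the first claim.

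With probability at least $0.995$, all $m_0/2$ Cauchy variables belonging to $v^*$ have absolute value at most $200m_0$. Since $\E\min\{|\mathsf C|,200m_0\}=O(\ln m_0)$, Markov's inequality with failure probability $0.005$ gives the second claim.
\end{proof}

\section{Omitted details from Section \ref{sec:opt}}\label{app:opt}
In this section the exponent in $W^{O(1)}$ never depends on $C_1$.

\subsection{Readings as noisy samples}
\begin{lem}\label{lem:jump}
Let $R=W^5$. There are i.i.d.\ vectors $\beta_j$, one for each row of each block and determined by the Poisson points of that row of $Z$, with the following properties. For some $c_M\in[1/2,1]$ and every $\Psi\ge0$ with $\Psi(0)=0$,
\begin{equation}\label{eq:law}
\E\Psi(\beta_j)=\frac{c_M}M\sum_i\int_{M^{-1/3}<\tau\|u_i\|_*\le R}\Psi(\tau u_i)\frac{d\tau}{\tau^2}.
\end{equation}
With probability at least $0.98$, for all blocks and all $j,l$, the reading of $j$ in table $l$ is within $\|\cdot\|_*$-distance $W^{O(1)}M^{-1/6}$ of $\beta_j+\nu_{jl}$, where
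\[ \nu_{jl}=s_{lj}\sum_{j'\ne j:\ h_l(j')=h_l(j)}s_{lj'}\beta_{j'}. \]
\end{lem}
\begin{proof}
We ignore indices with $u_i=0$. Call a point $\tau$ of the entry $Z_{ji}$ big if $\tau\|u_i\|_*>M^{2/3}$, and huge if $\tau\|u_i\|_*>RM$. The number of big points in a row is Poisson with mean $DM^{-2/3}$. If row $j$ has exactly one big point $\tau$, in entry $i$, and it is not huge, set $\beta_j=\tau u_i/M$. Otherwise set $\beta_j=0$. This gives \eqref{eq:law} with $c_M=\exp(-DM^{-2/3})$.

Except with probability $TD^2M^{-1/3}+TD/R+DM^{-2/3}=O(1/W)$, no row of any block has two big points or a huge point, and the reference row has no big point. In that case
\[ (\xi_j-\xi_0)/M=\beta_j+(\rho_j-\rho_0)/M, \]
where $\rho_j$ is the compensated contribution of the points that are not big. The deterministic translations have cancelled. For $e\in\mathcal B$,
\[ \E(\rho_je)^2=\sum_i(u_ie)^2M^{2/3}/\|u_i\|_*\le M^{2/3}. \]
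Let $V$ be the sum of $((\rho_j-\rho_0)e/M)^2$ over all blocks, all $j$ and all $e$. By Markov's inequality, $V\le2WTDM^{-1/3}$ except with probability $1/W$.

Now apply Hoeffding's inequality to the signs. Except with probability $4LBTDe^{-W^2/2}$, the signed sum of the numbers $(\rho_j-\rho_0)e/M$ has absolute value at most $W\sqrt V$ in every bucket and for every $e$. Finally, on the event of Lemma~\ref{lem:couple}, replacing $\xi$ by $\tilde\xi$ changes a reading by at most $2/M$.
\end{proof}

\subsection{Analysis of one round}
We condition on the first $m_0$ rows and assume that the conclusions of Theorem~\ref{thm:est} and Lemma~\ref{lem:norm} hold. The decoder is invariant under scaling $U$, so we may assume $G(v^*)=1$. Then $\mathcal N(v_0)\ge1$, and $\mathcal N(v^*)\le C\mu L\le2^L$ by \eqref{eq:mu}. We analyze the run with the smallest $\Gamma\ge\mathcal N(v^*)$. In this run $v^*\in K$ and $\Gamma\le4\mathcal N(v^*)$, so
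\begin{equation}\label{eq:K}
1\le G(v)\le\|v\|\le\Gamma\le C\mu L\quad\text{for all }v\in K.
\end{equation}

Fix a round $t$. We further condition on $h$, the reference row, the earlier blocks, and a pair $(v_t,\sigma)$ that satisfies \eqref{eq:moments}. By Lemma~\ref{lem:couple}, the vectors $\beta_j$, hash maps and signs of block $t$ are independent of all this.

\begin{lem}\label{lem:progress}
For a suitable absolute constant $C_0$ and every row vector $b$,
\[ \sigma(b)\le C\,\E_{\mathcal D_t}|b(v-v_t)|\qquad\text{and}\qquad\ln\E_{\mathcal D_t}e^{-\ell_b}\le\eta\lambda(b)-c\lambda(b)^2. \]
\end{lem}
\begin{proof}
Let $\lambda=\lambda(b)$, $X=\eta b(v-v_t)$ and $s=\eta\,\sd(b)$. Then $|\E X|\le\eta s\le s/8$, and we may assume $s>0$. By Proposition~\ref{pro:lc}, each of the events $X\ge s/8$ and $X\le-s/8$ has probability at least $1/e-1/4>1/10$. So $\E X^-\ge s/80$, which gives the first claim.

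If $\lambda=1$, then $\ell_b=X^+$ and $s\ge1/(2C_0)$. Hence $\E e^{-\ell_b}\le1-\frac1{10}(1-e^{-1/(16C_0)})$, as required.

If $\lambda<1$, then $C_0s\le\lambda\le2C_0s$, and $s\le1/2$ provided that $C_0\ge2$. By Proposition~\ref{pro:lc}, $\E X^2e^{|X|}\le C's^2$ for a constant $C'\ge1$ that does not depend on $C_0$. Using $e^{-y}\le1-y+y^2e^{|y|}$ and $|\ell_b|\le|X|$, we get
\[ \E e^{-\ell_b}\le1+\eta s-\lambda s/80+C's^2. \]
For $C_0=160C'$ this is at most $1+\eta\lambda-\lambda^2/(320C_0)$.
\end{proof}

Write $p=G(v_t)$, $\hat p=\hat G(v_t)\in[p/2,2p]$ and $w=v^*-v_t$. From now on $\beta_j$ and $\nu_{jl}$ are divided by $\hat p$, like the readings. Put
\[ \delta_j=\med_{l\le L}\nu_{jl}v_t,\qquad\nu_j=\avg(\nu_{j,L+1},\dots,\nu_{j,2L}). \]
Let $I_j$ be the indicator of the event that
\begin{enumerate}
\item[(a)] $|\delta_j|\le1/2$,
\item[(b)] more than half of the tables $l>L$ have $\sigma(\nu_{jl})\le1$, and
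\item[(c)] fewer than $L$ indices $j'\ne j$ have $\beta_{j'}v_t\ge1/2$.
\end{enumerate}
If (b) fails we set $\nu_j=0$. Note that $(I_j,\delta_j,\nu_j)$ is independent of $\beta_j$.

Under (b), every $\nu_{jl}$ with $\sigma(\nu_{jl})\le1$ has unnormalized weight $1$ in $\avg$. Every vector of positive weight is within $\sigma$-distance $3$ of one of these. Hence
\begin{equation}\label{eq:avg}
\sigma(\nu_j)\le4,\qquad|\nu_jw|\le\frac2L\sum_{l>L}|\nu_{jl}w|.
\end{equation}
We define an idealized version of $F_t$ by
\[ F_t^\circ=\frac1L\sum_jI_j\,\phi(\beta_jv_t+\delta_j)\,\ell_{\beta_j+\nu_j}. \]
By (a), a non-zero term has $\beta_jv_t\in[1/2,7/2]$. By (c), there are at most $L$ such terms. Since $\|\beta_j\|_*\le2R$, we always have $|F_t^\circ|\le CMR\Gamma\le M^2$ on $K$.

\begin{lem}\label{lem:noise}
We have $\E I_j\ge1/2$ and $\E|\nu_jw|\le1$. Moreover, there is an event of probability at least $1-1/(100T)$ on which the bound on the readings in Lemma~\ref{lem:jump} implies $\sup_K|F_t-F_t^\circ|\le\eta^2/L$.
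\end{lem}
\begin{proof}
If $\|v\|\le2\Gamma$, then \eqref{eq:law} and \eqref{eq:K} give $M\,\E|\beta_jv|\le\|v\|\ln(RM^{1/3})/\hat p\le C\mu L^2$. By the first claim of Lemma~\ref{lem:progress}, also $M\,\E\sigma(\beta_j)\le C\mu L^2$. For large $C_3$, the seminorm $q(b)=2|bv_t|+\sigma(b)+|bw|$ therefore satisfies $M\,\E q(\beta_j)\le B/100$. Thus $\E|\nu_{jl}w|\le1/100$, and \eqref{eq:avg} gives $\E|\nu_jw|\le1$.

By Chernoff's bound, $\sum_j\min\{1,q(\beta_j)\}\le B/10$ except with probability $2^{-B/10}$. Fix such vectors. The event $q(\nu_{jl})\ge1$ requires the terms $\min\{1,q(\beta_{j'})\}$ of the indices colliding with $j$ to sum to at least $1$. This has probability at most $1/10$, independently for each $l$. So (a) and (b) fail with probability at most $2e^{-cL}$.

By \eqref{eq:law}, the expected number of indices with $\beta_jv_t\ge1/2$ is at most $2p/\hat p\le4$. So (c) fails with probability at most $2^{-L}$. Also $\E\sum_j\|\beta_j\|_*\le2DL$. For large $C_2$, with probability at least $1-1/(100T)$, we thus have $I_j=1$ for all $j$ and $\sum_j\|\beta_j\|_*\le W^{O(1)}$.

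Assume this event and the bound on the readings, and let $\gamma$ stand for any quantity of size $W^{O(1)}M^{-1/6}$. Recall that $\sigma(b)\le C\Gamma\|b\|_*$. The median and $\avg$ commute with translations. So at the exact inputs $\beta_j+\nu_{jl}$, step 2 would return $\beta_jv_t+\delta_j$ and $\beta_j+\nu_j$. Passing to the actual inputs changes each median, and each unnormalized weight in $\avg$, by at most $\gamma$. The exact weights sum to at least $L/2$, and all inputs have norm $W^{O(1)}$. Hence
\[ |\tilde y_j-\beta_jv_t-\delta_j|\le\gamma,\qquad\|\tilde b_j-\beta_j-\nu_j\|_*\le\gamma. \]
Corresponding terms of $F_t$ and $F_t^\circ$ therefore differ by at most $\gamma$ on $K$. Only indices with $\beta_jv_t\ge1/4$ contribute to either sum, and there are at most $4\Gamma\sum_j\|\beta_j\|_*\le W^{O(1)}$ of them. The total difference is $W^{O(1)}M^{-1/6}$, which is at most $\eta^2/L$ for large $C_1$.
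\end{proof}

\begin{lem}\label{lem:round}
Let $\Delta_t=F_t^\circ(v^*)+\ln\E_{\mathcal D_t}e^{-F_t^\circ}$ and $g_t=1-1/G(v_t)\ge0$. Then $L\,\E\Delta_t\le-c\eta g_t+C\eta^2$.
\end{lem}
\begin{proof}
The coefficients in $F_t^\circ$ sum to at most $1$. With $b_j=\beta_j+\nu_j$, H\"older's inequality and Lemma~\ref{lem:progress} give
\begin{equation}\label{eq:holder}
L\Delta_t\le\sum_jI_j\,\phi(\beta_jv_t+\delta_j)\big[\ell_{b_j}(v^*)+\eta\lambda(b_j)-c\lambda(b_j)^2\big].
\end{equation}
Fix $j$ and drop the index. In a non-zero term, $y=\beta v_t$ lies in $[1/2,7/2]$. We have $bw=\beta v^*-y+\nu w$ and $(bw)^-\le(\beta v^*)^-+y+|\nu w|$. Since $\lambda(b)\le1$,
\[ \ell_b(v^*)/\eta\le(\beta v^*)^+-y+\nu w+\lambda(b)(4+|\nu w|). \]
By \eqref{eq:avg}, $|\lambda(b)-\lambda(\beta)|\le4C_0\eta$. So the bracket in \eqref{eq:holder} is at most $\eta\,\nu w+\Xi$, where
\[ \Xi=\eta\big((\beta v^*)^+-y\big)-c\lambda(\beta)^2+C\eta\,(\lambda(\beta)+\eta)(1+|\nu w|). \]
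Flipping the signs $s_{lj}$ for all $l>L$ negates $\nu$ and preserves $I$, $\beta$ and $\delta$. The bounded term $\eta\,\nu w$ therefore contributes zero in expectation.

Next fix $(I,\delta,\nu)$ with $I=1$ and integrate over $\beta$. Let $z=Uv_t$. Only indices with $z_i>0$ contribute, and for them we substitute $y=\tau z_i/\hat p$ in \eqref{eq:law}. On the range $y\in[1/2,7/2]$, we get $\beta=y\,u_i/z_i$, where $(i,y)$ has the product measure
\begin{equation}\label{eq:product}
\frac{c_Mp}{M\hat p}\cdot\frac{z_i^+}p\cdot\frac{dy}{y^2}
\end{equation}
restricted by the two cutoffs in \eqref{eq:law}. The lower cutoff is vacuous, since $\tau\|u_i\|_*\ge\tau z_i/\|v_t\|\ge1/(4\Gamma)>M^{-1/3}$. The upper cutoff excludes measure at most $D/(MR)\le\eta^2/M$. As $\Xi\ge-C$, dropping this cutoff costs at most $C\eta^2/M$ in an upper bound.

Let $\E_i$ denote expectation under the probabilities $z_i^+/p$, and put $\bar\lambda=\E_i\lambda(u_i/z_i)$. For each $y$ in the range,
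\[ \E_i(\beta v^*)^+-y\le y\,\big(G(v^*)/p-1\big)\le-g_t/2,\qquad\E_i\lambda(\beta)\le4\bar\lambda,\qquad\E_i\lambda(\beta)^2\ge\bar\lambda^2/4. \]
The integral of $\phi(y+\delta)$ under \eqref{eq:product} lies between $c/M$ and $C/M$. Therefore
\[ M\,\E_\beta\big[\phi(\beta v_t+\delta)\,\Xi\big]\le-c\eta g_t-c\bar\lambda^2+C\eta(\bar\lambda+\eta)(1+|\nu w|). \]
Multiply by $I$, take expectations using Lemma~\ref{lem:noise}, and sum over the $M$ indices. This gives
\[ L\,\E\Delta_t\le-c\eta g_t-c\bar\lambda^2+C\eta\bar\lambda+C\eta^2. \]
The lemma follows because $C\eta\bar\lambda-c\bar\lambda^2=O(\eta^2)$.
\end{proof}

\subsection{Potential argument}
\begin{proof}[Proof of Theorem~\ref{thm:opt}]
We analyze a modified run. If \eqref{eq:moments} fails, it uses the exact mean and standard deviation of $\mathcal D_t$. If $F_t$ is undefined or $\sup_K|F_t-F_t^\circ|>\eta^2/L$, it uses $F_t^\circ$ as $F_t$. Neither change looks at later blocks, so the lemmas above apply in every round. Let
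\[ \Phi=\ln\bigg(\frac1{\mathrm{vol}K}\int_K\exp\Big(-\sum_{t\le T}\big(F_t(v)-F_t(v^*)\big)\Big)dv\bigg). \]
By telescoping,
\[ \Phi=\sum_t\big(F_t(v^*)+\ln\E_{\mathcal D_t}e^{-F_t}\big)\le\sum_t(\Delta_t+2\eta^2/L). \]
On the other hand, each $F_t$ is convex and $|F_t|\le2M^2$ on $K$. So $F_t(v)-F_t(v^*)\le4/M$ on $v^*+M^{-3}(K-v^*)$. Integrating over this set shows that always $\Phi\ge-3D\ln M-1\ge-CDL$. Lemma~\ref{lem:round} now yields
\[ \E\min_tg_t\le\frac1T\sum_t\E g_t\le C\Big(\eta+\frac{DL^2}{\eta T}\Big)\le C\eta. \]
For small $c_0$, Markov's inequality gives $\min_tg_t\le\eps/2$ with probability at least $0.99$. Then some $v_t$ has $G(v_t)\le1+\eps$.

We turn to the running time. The norm $\mathcal N$ is within a factor $\sqrt{m_0}$ of a known Euclidean norm, so $v_0$ can be found in polynomial time by the ellipsoid method. Within $\mathcal H$, the body $K$ lies between the $\mathcal N$-balls of radii $\Gamma/2$ and $2\Gamma$ around $v_0$. In the analyzed run $|\sum_{t'<t}F_{t'}|\le M^3$ on $K$. So Proposition~\ref{pro:sample} applies after a linear change of coordinates.

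Take polynomially many samples from $\mathcal D_t$. Let $v_t$ be their mean, and let $\sigma(b)$ be $3/2$ times the empirical standard deviation of $bv$. In isotropic coordinates, fourth moments are bounded by Proposition~\ref{pro:lc}. Chebyshev's inequality, applied to each entry of the mean and the covariance, then gives \eqref{eq:moments} except with probability $1/(100T)$. All other steps take $\poly(M)$ time.

Theorem~\ref{thm:est}, Lemma~\ref{lem:norm} and Lemma~\ref{lem:jump} fail with total probability at most $0.07$. The events of Lemma~\ref{lem:noise}, the sampling steps, and the last use of Markov's inequality add at most $0.01$ each. Outside these failures the modified run equals the actual run. The output minimizes $\hat G$ over all candidates, so $G(\hat v)\le(1+\eps)^2/(1-\eps)$.
\end{proof}

\section{Omitted details from Section \ref{sec:lower}}\label{app:lower}
\begin{proof}[Proof of Lemma~\ref{lem:instance}]
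Fix $\theta$ and let $h(x)=\E(a_i'x)^+$. Let $\E_0$ denote expectation with independent uniform $s,\sigma,\zeta$ and $b=2s+\zeta$. An active row with $j(i)=j$ has density $1-\delta s\sigma\theta_j$ with respect to this law. By Jensen's inequality,
\begin{equation}\label{eq:h}
h(x)\ge(1-\delta)\frac\rho k\sum_j\E_0(bx_0+\sigma x_j)^+\ge(1-\delta)\frac\rho k\sum_j\max\{|x_0|,|x_j|/2\}.
\end{equation}
In particular $h(x)\ge c\rho\|x\|_2/k$. Since $\|a'_i\|_2\le6$, symmetrization and the contraction principle give
\[ \E\sup_{\|x\|_2\le1}\Big|\frac1{n_1}\sum_i(a'_ix)^+-h(x)\Big|\le\frac C{\sqrt{n_1}}. \]
By the assumption on $n$, with probability at least $0.99$ we therefore have $\sum_i(a_i'x)^+=(1\pm\eps)n_1h(x)$ for all $x$. We assume this from now on.

\medskip\noindent\textbf{Complexity.}
We have $G^+(Ax)=(1\pm\eps)\bar G(x)$, where $\bar G(x)=n_0x_0^-+\Lambda n_1h(x)$. Since $\E a_i'x=-3(1-\rho)x_0$ and $n_0=4\rho\Lambda n_1$, inequality \eqref{eq:h} gives
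\[ \bar G(-x)-\bar G(x)=(3+\rho)\Lambda n_1x_0\le\frac4{(1-\delta)\rho}\bar G(x). \]
So $A$ is $\mu$-complex, because $\frac{1+\eps}{1-\eps}\cdot\frac5{(1-\delta)\rho}\le\frac6\rho=\mu$ for small $\eps$.

\medskip\noindent\textbf{Approximate minimizers.}
Let $\bar f(x)=g(-x_0)+h(x)/(4\rho)$. From $0\le g(y)-y^+\le\ln2$ and $n_1\le\eps n_0$ we get $f(Ax)/n_0=(1\pm\eps)\bar f(x)\pm\eps$. As $\min\bar f\le\ln2$, a $(1+\eps)$-approximate minimizer has $\bar f(x)\le\min\bar f+C\eps$, with $C$ independent of $C_4$.

Define $\varphi(u)=\E_0(b+\sigma u)^+$ and $\chi(u)=\E_0[s\sigma(b+\sigma u)^+]$. Jensen's inequality gives $\varphi\ge1$. Flipping $s$ changes $b$ by $4$, so $|\chi|\le2$. For $|u|\le1$, the sign of $b+\sigma u$ is almost surely $s$, so $\varphi(u)=1$ and $\chi(u)=u/2$. For $x_0>0$, inactive rows contribute nothing to $h$, and
\[ \bar f(x)=g(-x_0)+\frac{x_0}{4k}\sum_j\big(\varphi(x_j/x_0)-\delta\theta_j\chi(x_j/x_0)\big). \]
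For $0<a\le1/4$, the minimum of $g(-x_0)+ax_0$ over $x_0>0$ is $H(a)=-a\ln a-(1-a)\ln(1-a)$, and $H'(a)>1$. Taking $x_j=\theta_jx_0$ shows that $\min\bar f\le H(1/4-\delta/8)$.

If $x_0>0$ and $\sum_j\theta_j\chi(x_j/x_0)\le k/4$, then $\bar f(x)\ge H(1/4-\delta/16)$. The same holds if $x_0\le0$, since then $\bar f(x)\ge\ln2$. In both cases $\bar f(x)\ge\min\bar f+\delta/16$. For large $C_4$, such an $x$ is not a $(1+\eps)$-approximate minimizer.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Let $b,s,\zeta,\tau\in\R^{n_1}$ collect the variables of the random rows. Restrict $S$ to the corresponding $n_1$ columns, and let the rows of $S'$ be an orthonormal basis of the resulting row space. Put $Y=S'b$. Let $\mathcal A$ record which rows are active, together with all $j(i)$ and $\sigma_i$.

The sketch $SA$ is a function of $(Y,\mathcal A)$, and $\mathcal A$ is independent of $\theta$. Also $(\theta,\mathcal A)\to\tau\to s\to Y$ is a Markov chain. Hence
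\[ I(\theta;SA)\le I(\theta;Y\mid\mathcal A)\le I(\theta,\mathcal A;Y)\le I(\tau;Y). \]

We first bound $I(s;Y)$. The pairs $(s_i,\tau_i)$ are i.i.d., and $s_i$ is uniform. So $Y$ has at most $r$ coordinates and covariance $\frac{13}3$ times the identity. Its differential entropy is thus at most $\frac r2\ln(26\pi e/3)\le3r$. Given $s$, the vector $Y$ is a translate of $S'\zeta$, whose density is at most $1$ by Proposition~\ref{pro:ball}. Its conditional entropy is therefore non-negative, and $I(s;Y)\le3r$.

It remains to show $I(\tau;Y)\le2\rho\delta^2I(s;Y)$. Let $V_i=(Y,s_1,\dots,s_{i-1})$ and $m_i=\E(s_i\mid V_i)$. Since $V_i\to s_i\to\tau_i$ is a Markov chain,
\[ \Pr(\tau_i=u\mid V_i)=\Pr(\tau_i=u)(1-\delta um_i),\qquad u\in\{-1,0,1\}. \]
Bounding relative entropy by the $\chi^2$-divergence, and then using Pinsker's inequality, we obtain
\[ I(\tau_i;V_i)\le\rho\delta^2\,\E m_i^2\le2\rho\delta^2I(s_i;V_i). \]
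The variables $\tau_1,\dots,\tau_{i-1}$ can be generated from $s_1,\dots,s_{i-1}$ with independent randomness. So the chain rule gives
\[ I(\tau;Y)=\sum_iI(\tau_i;Y,\tau_1,\dots,\tau_{i-1})\le\sum_iI(\tau_i;V_i)\le2\rho\delta^2\sum_iI(s_i;V_i)=2\rho\delta^2I(s;Y).\qedhere \]
\end{proof}

\end{document}
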